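# Sharp local minimax rates for testing independence and equality of discrete distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pair of marginal distributions, specified up to relabelling, we determine up to constants the smallest $\ell_1$ departure from independence that can be detected in a two-way table. Besides a truncated $2/3$-norm, the rate involves the expected numbers of rows and columns that are observed exactly twice. The lower bound reduces the heteroskedastic table to homoskedastic pools of rows. We also obtain the exact local rate of two-sample testing, attained by a single test for all distributions. In the formulation of Lam-Weil, Carpentier and Sriperumbudur, we remove the logarithmic factors and determine the local sample complexity, answering two of their questions.

## 1 Introduction

How much dependence can be detected in a large, sparse contingency table? Suppose that $n$ independent observations are drawn from a distribution $p$ on $[d_1]\times[d_2]$, where $d_1,d_2\ge2$, with marginals $p^{(1)}$ and $p^{(2)}$. The answer depends on the shape of the marginals. The statistician does not know which probability belongs to which label, so we specify that shape only up to relabelling.

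Fix probability vectors $\alpha_1\ge\dots\ge\alpha_{d_1}>0$ and $\beta_1\ge\dots\ge\beta_{d_2}>0$. Let $\mathcal M(\alpha,\beta)$ be the set of $p$ whose marginals are permutations of $\alpha$ and $\beta$. We test
$$
\begin{aligned}
H_0&:\ p\in\mathcal M(\alpha,\beta),\quad p=p^{(1)}\otimes p^{(2)},\\
H_1&:\ p\in\mathcal M(\alpha,\beta),\quad \|p-p^{(1)}\otimes p^{(2)}\|_1\ge\varepsilon .
\end{aligned}\tag{1}
$$
The minimax risk is the infimum, over randomized tests, of the largest type I error plus the largest type II error. An empty alternative contributes zero. Fix $\eta\in(0,1)$ throughout.

**Definition 1.** The local minimax rate $\varepsilon_n^*(\alpha,\beta)$ is the infimum of those $\varepsilon$ for which (1) has minimax risk at most $\eta$.

Our second problem is two-sample testing. We observe $n$ draws from each of two distributions $p,q$ on $[d]$, where $d\ge2$, and test
$$H_0:\ p=q\qquad\text{against}\qquad H_1:\ \|p-q\|_1\ge\rho. \tag{2}$$
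Fix a probability vector $\pi_1\ge\dots\ge\pi_d>0$. Let $N_q(l)$ be the number of coordinates of $q$ in $[2^{-l},2^{-l+1})$. Following [11], put
$$\mathbf P_\pi=\Big\{q:\ \tfrac12N_\pi(l)\le\sum_{|k-l|\le1}N_q(k)\le\tfrac32\sum_{|k-l|\le2}N_\pi(k)\ \text{ for all } l\in\mathbb Z\Big\}.$$

**Definition 2.** The rate $\rho_n^*(\pi)$ is the infimum of those $\rho$ for which (2) has minimax risk at most $\eta$, when both hypotheses require $(p+q)/2$ to be a permutation of $\pi$. The rate $\bar\rho_n^*(\pi)$ is defined in the same way, with the requirement $q\in\mathbf P_\pi$ instead.

### 1.1 Related work

Local rates are well understood for a simple null. Valiant and Valiant [14] found the truncated $2/3$-norm that governs $\ell_1$ goodness-of-fit testing, and Chhor and Carpentier [6] treated $\ell_t$ for $1\le t\le2$. Kotekal, Chhor and Gao [10] treated the sup norm. Their lower bound rests on *flattening*: one separates off a part of the data that has the same law under both hypotheses, so that the remaining null is homoskedastic. We use that device for one term of our lower bound. Our reduction for composite nulls with hidden labels, which conditions on the row totals, also ends in homoskedastic nulls.

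For (2), the worst-case rate is $d^{1/2}n^{-3/4}\vee d^{1/4}n^{-1/2}$, capped at one [5]. For independence with $d_1\ge d_2$, it is $d_1^{1/2}d_2^{1/4}n^{-3/4}\vee(d_1d_2)^{1/4}n^{-1/2}$, also capped at one [7]. These lower bounds hide perturbed rare categories among more frequent ones, an idea from [4, 15].

Balakrishnan and Wasserman [2] raised the problem of a local theory for two samples, and Diakonikolas and Kane [7] gave a distribution-dependent upper bound. The closest work is that of Lam-Weil, Carpentier and Sriperumbudur [11]. They bound $\bar\rho_n^*(\pi)$ up to powers of $\log(dn)$ by an expression containing $\sum_i\pi_i^2e^{-un\pi_i}$, with $u=2.001$ in the lower bound and $u=1/2$ in the upper bound. They leave open the removal of the logarithms and the local sample complexity. We know of no earlier characterization of local rates for independence.

### 1.2 Main contributions

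For a probability vector $a$ and $s>0$, define
$$A_s(a)=\Big(\sum_ia_i^2e^{-sa_i}\Big)^{1/2},\qquad \nu_s(a)=sA_s(a).$$
In a sample of size $\mathrm{Poi}(s)$, the expected number of categories seen exactly twice is $\nu_s(a)^2/2$.

#### 1.2.1 Testing independence

Let $E_0=\{(i,j):i\ge2,\ j\ge2\}$. For a set of cells $T$, write $T^j=\{i:(i,j)\in T\}$ and $T_i=\{j:(i,j)\in T\}$, and set
$$\Sigma(T)=\sum_{(i,j)\in T}(\alpha_i\beta_j)^{2/3}+\sum_j\big(A_n(\alpha)\beta_j|T^j|\big)^{2/3}+\sum_i\big(A_n(\beta)\alpha_i|T_i|\big)^{2/3}.$$
Let $\omega_n=\min\{1/n,\,1-\alpha_1,\,1-\beta_1\}$. We prove that, for all $n,\alpha,\beta$,
$$\varepsilon_n^*(\alpha,\beta)\ \asymp_\eta\ \psi_n:=\omega_n+\min_{T\subset E_0}\Big\{\sum_{(i,j)\in E_0\setminus T}\alpha_i\beta_j+\frac{\Sigma(T)^{3/4}}{\sqrt n}\Big\}.\tag{3}$$
The rate is the same if the null is enlarged to all product distributions.

#### 1.2.2 Testing equality of two distributions

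For $u>0$, define
$$\phi_n(\pi;u)=\min_{1\le I\le d}\Big\{\sum_{i>I}\pi_i+\frac1{\sqrt n}\Big(\sum_{i=2}^I\pi_i^{2/3}\Big)^{3/4}+\sqrt{\frac{(I-1)A_{un}(\pi)}n}\Big\}.$$
We prove that
$$\rho_n^*(\pi)\asymp_\eta\min\{1/n,\,1-\pi_1\}+\phi_n(\pi;2),\tag{4}$$
using a test that does not depend on $\pi$. For the class of [11], we prove that
$$\frac1n+\phi_n(\pi;2)\ \lesssim_\eta\ \bar\rho_n^*(\pi)\ \lesssim_\eta\ \frac1n+\phi_n(\pi;1/2).\tag{5}$$
The two sides differ only by a constant rescaling of $n$, so (5) determines the local sample complexity.

### 1.3 Notation

The symbols $\lesssim$ and $\asymp$ hide universal constants, and $C$ denotes such a constant. A subscript indicates further dependence. We write $\mathrm{TV}$ for total variation and $e_i$ for coordinate vectors. For an array $z$, put $z(E)=\sum_{c\in E}z_c$.

Our tests have a small parameter $\kappa$, eventually chosen as a small multiple of $\eta$. *With high probability* means with probability at least $1-C\kappa$, for $n\ge n_0(\kappa)$.

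## 2 Minimax testing rates for independence

Put $\mu_{ij}=n\alpha_i\beta_j$ and $\nu=\nu_n(\alpha)$. Note that $\nu^2\le n/e$. A row is *light* if $n\alpha_i\le1$ and *heavy* otherwise, and likewise for columns.

### 2.1 Upper bound

The following lemma supplies both the weights of the tests and the perturbations for the lower bound. It and Lemma 2 are proved in Appendix A.

**Lemma 1.** Let $(x_i)$ and $(y_j)$ be finite nonempty families of positive numbers, and let $v\ge(\sum_ix_i^2)^{1/2}$. There are $t_j\in(0,\infty]$ and a nonincreasing function $w:[0,\infty)\to[0,1]$, with $yw(y)$ nondecreasing, such that the following hold for
$$F_j=\sum_i(x_i\wedge t_j)^2,\qquad \Lambda=\sum_{i,j}y_j(x_i\wedge t_j).$$

(a) $F_j=v^2w(y_j)$ and $v^2\sum_jy_j^2w(y_j)^2\le1$.

(b) If $0\le\delta_{ij}\le x_iy_j$, then $\sum\delta_{ij}\le\Lambda\big(1+(\sum w(y_j)\delta_{ij}^2)^{1/2}\big)$.

(c) $\displaystyle\Lambda\le\min_T\Big\{\sum_{(i,j)\notin T}x_iy_j+\Big(\sum_j(vy_j|T^j|)^{2/3}\Big)^{3/4}\Big\}\le2\Lambda$.

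On a rectangle of cells $E$, we apply the lemma in three ways.

- Take a single $x=1$, $v=1$ and $y=(\mu_c)_{c\in E}$. Call the outputs $w_0$ and $\Lambda_0(E)$.
- Take $x_i=n\alpha_i$ over the light rows of $E$, $y_j=\beta_j$ over its columns, and $v=2\nu$. Call the outputs $w_1$ and $\Lambda_1(E)$. If there are no light rows, put $\Lambda_1(E)=0$ and $w_1=0$.
- Exchange rows and columns to obtain $w_2$ and $\Lambda_2(E)$.

Define $\Psi(E)=\min_{T\subset E}\{\mu(E\setminus T)+\sqrt n\,\Sigma(T)^{3/4}\}$, so that $\psi_n=\omega_n+\Psi(E_0)/n$. Let $E_+=\{(i,j):\alpha_i\le7/8,\ \beta_j\le7/8\}$.

**Lemma 2.** We have
$$\sum_{a=0}^2\Lambda_a(E_+)\lesssim\Psi(E_+)\lesssim\Psi(E_0)\lesssim\sum_{a=0}^2\Lambda_a(E_0),$$
and $\sqrt{\mu(E_+)}\le1+\Psi(E_+)$.

Each of our tests forms pairs $(H_c,V_c)$ and rejects when
$$\sum_cH_c>\Big(\kappa^{-1}\sum_cV_c\Big)^{1/2}.\tag{6}$$
This rule is invariant under $(H,V)\mapsto(aH,a^2V)$ for $a>0$. To compare counts $X,Y$ with weight $W$, we use the quadratic statistic of [1, 5]:
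$$H=W\big((X-Y)^2-X-Y\big),\qquad V=2W^2(X+Y)(X+Y-1).\tag{7}$$

Compute $w_0,w_1,w_2$ on $E_+$. These functions do not depend on labels. Use the first $\lceil n^{2/3}\rceil$ observations to select a most frequent row $\hat\imath$ and column $\hat\jmath$, and put $\hat E=\{(i,j):i\ne\hat\imath,\ j\ne\hat\jmath\}$. Run the four tests below on the remaining observations, and reject if any of them rejects. A test that runs out of observations accepts.

1. *Heavy cells.* From disjoint Poisson subsamples, form row counts $R$, column counts $R'$, and tables $X,Y$, with respective means $\frac n8p^{(1)}$, $\frac n8p^{(2)}$, $\frac n8p$ and $\frac n8p^{(1)}\otimes p^{(2)}$. As in [3, 7], a draw for $Y$ combines the row of one observation with the column of another. Apply (6)–(7) on $\hat E$ with $W_{ij}=w_0\big((R_i+1)(R'_j+1)/n\big)$.

2. *Total mass.* Apply (6)–(7) to the single pair $X(\hat E),Y(\hat E)$, with weight one.

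3. *Light rows.* Let $k=\lceil n^{2/3}\vee(\nu^2/4)\rceil$. Use $k$ observations to compute empirical column frequencies $\hat\beta_j$, and set $U_j=w_1(\hat\beta_j)\mathbf 1\{j\ne\hat\jmath\}$. Reserve the column labels of $k$ more observations. From the rest, take a sample of size $\mathrm{Poi}(n-4k)$.

   Select each row seen exactly twice in this sample independently with probability $\kappa$. For a selected row $i$ with column labels $J_1,J_2$, take two fresh reserved labels $J_1',J_2'$ and set
   $$H_i=\sum_jU_j\,(e_{J_1}-e_{J_1'})_j\,(e_{J_2}-e_{J_2'})_j .$$
   Set $H_i=0$ for all other rows, and apply (6) with $V_i=H_i^2$.

4. *Light columns.* Repeat the third test with rows and columns exchanged.

For $n<n_0(\kappa)$ we use the test that always accepts.

**Theorem 1.** For $\kappa$ small enough in terms of $\eta$, this test has type I error at most $\eta/2$ under every product distribution. Its type II error in (1) is at most $\eta/2$ when $\varepsilon\ge C_\eta\psi_n$.

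### 2.2 Lower bound

**Theorem 2.** For all $n,\alpha,\beta$, we have $\varepsilon_n^*(\alpha,\beta)\gtrsim_\eta\psi_n$.

The main term to explain is $\Lambda_1$. We perturb light rows and hide them among the others by a random permutation.

In [10], a Poisson count is split into a count with a common rate and an independent remainder. We use that splitting for $\Lambda_0$. With hidden labels, however, a nonzero remainder identifies a row as heavy. Keeping only the rows whose remainder vanishes would lose a factor $(n\alpha_i)^2$ in their contribution to $\nu^2$. For $\Lambda_1$ we condition on the row totals.

Write $\operatorname{Sym}(Q_i)_{i\in G}$ for the law of independent draws from the $Q_i$, listed in uniformly random order.

**Proposition 1 (Pooling with hidden labels).** Suppose the rows are independent and row $i$ receives $\mathrm{Poi}(z_i)$ observations. Given that it receives $r$, let their column labels have law $\beta^{\otimes r}$ under $\mathbb P$ and $Q_{ir}$ under $\mathbb Q$. The rows are then uniformly permuted. If $G_r$ is the set of rows with total $r$ before the permutation, then
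$$\mathrm{TV}(\mathbb P,\mathbb Q)\le\sum_r\mathbb E\,\mathrm{TV}\Big((\beta^{\otimes r})^{\otimes|G_r|},\ \operatorname{Sym}(Q_{ir})_{i\in G_r}\Big).$$

*Proof.* The totals have the same law under both hypotheses, so by convexity we may condition on them. A uniform permutation can be generated by first shuffling within each $G_r$ and then applying an independent uniform permutation. The last operation is the same under both hypotheses, and data processing removes it. The shuffled groups are independent, so subadditivity of total variation finishes the proof. ∎

Each null on the right consists of identically distributed rows. We will show that the pool $r=2$ controls all the others.

### 2.3 Interpretation of the rate

The first sum in $\Sigma(T)$ is the goodness-of-fit functional of [14]. The other two sums measure the cost of not knowing the labels. For uniform marginals they do not change the order, and $\psi_n\asymp1\wedge(d_1d_2)^{1/4}/\sqrt n$.

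Now keep $\beta$ uniform. Let $\alpha$ put about half its mass on rows of probability $1/n$, and spread the rest evenly over $D\ge n$ rows. Then $A_n(\alpha)^2\asymp1/n$ and $\psi_n\asymp1\wedge D^{1/2}d_2^{1/4}n^{-3/4}$, which is the worst case in [7].

If the first rows instead have probability $a\log n/n$ for a fixed $a>0$, then $A_n(\alpha)^2\asymp_a n^{-1-a}\log n+1/D$. Thus a constant in the exponent of $A_n$ can change the rate by a power of $n$. This is why the third test holds back only $k$ observations at each step, rather than a fixed fraction of the sample.

## 3 Minimax testing rates for two samples

### 3.1 Upper bound

Use $k=\lceil n^{2/3}\rceil$ draws from $q$ to select a most frequent category $\hat\imath$. On the remaining data, combine three tests, with the same conventions as before.

1. Form independent Poisson counts $R,X,Y$ with means $nq/4$, $np/4$, $nq/4$. Apply (6)–(7) over $i\ne\hat\imath$, with $W_i=(1+R_i)^{-2/3}$.
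2. Apply (6)–(7) to the totals of $X$ and $Y$ over $i\ne\hat\imath$.
3. Take $\mathrm{Poi}(n')$ draws from each distribution, where $n'=n-2k$. If category $i$ appears exactly twice in total, set $H_i=1$ when both appearances are in the same sample and $H_i=-1$ otherwise. Set $H_i=0$ for all other categories. Apply (6) with $V_i=|H_i|$.

**Theorem 3.** For $\kappa$ small enough in terms of $\eta$, this test has type I error at most $\eta/2$ whenever $p=q$. It attains the upper bound in (4) simultaneously for every $\pi$.

### 3.2 Lower bound and sample complexity

**Theorem 4.** The lower bound in (4) and both bounds in (5) hold.

**Corollary 1.** Let $n^*(\pi,\rho)$ be the least sample size for which (2), restricted to $q\in\mathbf P_\pi$, has minimax risk at most $\eta$. Define
$$m(\pi,\rho)=\min\{n\in\mathbb N:\ 1/n+\phi_n(\pi;2)\le\rho\}.$$
Then $m(\pi,C_\eta\rho)\le n^*(\pi,\rho)\le4\,m(\pi,\rho/C_\eta)$.

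*Proof.* Use (5) and the inequality $\phi_{4n}(\pi;1/2)\le\phi_n(\pi;2)$. ∎

## 4 Discussion

The test of Theorem 3 is adaptive. Hence, for any permutation-invariant class of pooled distributions, the minimax rate is the supremum of (4) over the class.

Our independence test is valid under the full null, but its weights use the sorted marginals. We do not know whether one test can attain (3) for all marginals without loss.

The class $\mathbf P_\pi$ allows probabilities to change by constant factors, and the rate at a fixed $n$ is sensitive to such changes. We do not identify the exact exponent for that class. The extension to densities proposed in [11] is also not treated here.

## 5 Proofs for independence

Lemmas 4–6, used below, are general tools proved in Appendix B.

### 5.1 Upper bound

*Proof of Theorem 1.* Under a product distribution, $X$ and $Y$ have the same means. In the third test, exchanging $J_1$ and $J_1'$ preserves their joint law and changes the sign of $H_i$. Conditionally on the weights, Lemma 4 bounds the size of each test by $\kappa$. Accepting when observations run out can only decrease the size.

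For the power, relabel so that the marginals are $\alpha,\beta$. The matrix $p-\alpha\otimes\beta$ has zero row and column sums, so its $\ell_1$ norm is at most $4\min\{1-\alpha_1,1-\beta_1\}$. If $n<n_0$ or $\omega_n<1/n$, the alternative is therefore empty for large $C_\eta$. Assume from now on that $n\ge n_0$ and $\omega_n=1/n$.

With high probability $\hat E\subset E_+$, and we condition on such an $\hat E$. All the Poisson samples fit within the available data with high probability, by Chebyshev's inequality.

Put $\delta=(\mu-np)_+$, so that $0\le\delta\le\mu$. The zero row and column sums give
$$n\|p-\alpha\otimes\beta\|_1\le4\sum_{\hat E}|np_{ij}-\mu_{ij}|\le8\,\delta(\hat E)+4\,|np(\hat E)-\mu(\hat E)|.\tag{8}$$
We show that a large contribution to the right side is detected by one of the tests.

We use the following consequence of Markov's inequality. If $\mathbb P(W_c\ge\theta w_c)\ge1-\kappa$ for each $c$, then for fixed $z_c\ge0$,
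$$\mathbb P\Big(\sum W_cz_c\ge\frac\theta2\sum w_cz_c\Big)\ge1-2\kappa.\tag{9}$$
Also, each weight function from Lemma 1 satisfies
$$(1\wedge y/y')\,w(y)\le w(y')\le(1\vee y/y')\,w(y),\qquad y,y'>0.\tag{10}$$

*Total mass.* By scale invariance, take the weight in the second test to be $1/(1\vee\mu(\hat E))$. By Lemmas 4 and 2, it rejects with high probability when the last term of (8) exceeds $C_\kappa(1+\Psi(E_+))$.

*Heavy cells.* A Poisson variable $R$ satisfies $\mathbb E(1+R)^{-2}\le2/(\mathbb ER)^2$. By (10) and Lemma 1(a),
$$\mathbb E\sum_{\hat E}W_{ij}^2\mu_{ij}^2\lesssim\sum_{E_+}w_0(\mu_{ij})^2\mu_{ij}^2\le1.$$
Thus the random sum is at most $C/\kappa$ with high probability.

If row $i$ and column $j$ are both heavy, then $\mathbb E(R_i+1)(R_j'+1)/n\le2\mu_{ij}$. Hence $W_{ij}\ge(\kappa/2)w_0(\mu_{ij})$ with probability at least $1-\kappa$. By (9) and Lemma 4, the first test rejects with high probability if $\sum w_0(\mu_{ij})\delta_{ij}^2\ge C_\kappa$, where the sum is over such cells of $\hat E$. By Lemma 1(b), this holds when their $\delta$-mass exceeds $C_\kappa\Lambda_0(E_+)$.

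*Light rows.* Write $x_i=n\alpha_i$ and $x_i'=(1-4k/n)x_i$. For large $n$ we have $4k\le n/2$. Rows are selected independently, with probabilities $h_i=\kappa x_i'^2e^{-x_i'}/2$. Lemma 5 gives
$$\sum_ih_i\lesssim\kappa(\nu^2+k^3/n^2)\lesssim\kappa(1+\nu^2)\lesssim\kappa k.$$
The reserved labels therefore suffice with high probability. We may analyze the test with an unlimited supply, in which case the $H_i$ are independent given $U$.

Let $b_{ij}=p_{ij}/\alpha_i$. Given $U$,
$$S:=\sum_i\mathbb EH_i=\sum_{i,j}h_iU_j(b_{ij}-\beta_j)^2\ge\frac\kappa{8e}\sum_{i\text{ light}}\sum_jU_j\delta_{ij}^2.$$
Expanding $H_i$ into four terms and using $U_j\le1$, we get
$$\sum_i\mathbb EH_i^2\le4\sum_{i,j}h_iU_j^2(b_{ij}+\beta_j)^2\le32\Big(\sum_ih_i\Big)\sum_jU_j^2\beta_j^2+8S.\tag{11}$$

For $Z\sim\mathrm{Bin}(k,b)$,
$$\mathbb E[Z^{-2};Z\ge1]\le6\,\mathbb E\frac1{(Z+1)(Z+2)}\le\frac6{(kb)^2}.$$
So (10) gives $\mathbb EU_j^2\le e^{-k\beta_j}+7w_1(\beta_j)^2$. By Lemma 1(a),
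$$\mathbb E\,(1+\nu^2)\sum_jU_j^2\beta_j^2\le1+\frac{\nu^2}k+7\nu^2\sum_{j\ne\hat\jmath}\beta_j^2w_1(\beta_j)^2\lesssim1.$$
Hence (11) is at most $C_\kappa+8S$ with high probability.

By Markov's inequality and (10), $U_j\ge\kappa w_1(\beta_j)$ with probability at least $1-\kappa$ for each $j\ne\hat\jmath$. Now (9), Lemma 4 and Lemma 1(b) show that the third test rejects with high probability when the light rows of $\hat E$ carry $\delta$-mass greater than $C_\kappa\Lambda_1(E_+)$. The fourth test does the same for light columns.

These three classes of cells cover $\hat E$. By (8) and Lemma 2, some test rejects with high probability once $n\|p-\alpha\otimes\beta\|_1\ge C_\kappa(1+\Psi(E_0))=C_\kappa n\psi_n$. ∎

### 5.2 Lower bound

*Proof of Theorem 2.* Let $0<c\le1/4$, to be chosen small in terms of $\eta$.

**The term $\omega_n$.** The even-numbered rows have total mass $a\in[(1-\alpha_1)/2,\,1/2]$. Put $u_i=\alpha_i/a$ for even $i$ and $u_i=-\alpha_i/(1-a)$ for odd $i$. Define $u'$ in the same way from $\beta$. Then
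$$p=\alpha\otimes\beta+c\,\omega_n\,u\otimes u'$$
is nonnegative, has marginals $\alpha,\beta$, and has separation $4c\omega_n$. The total variation between the $n$-sample laws is at most $2c$.

Thus $\varepsilon_n^*\gtrsim_\eta\omega_n$. Taking $T=\emptyset$ shows that $\psi_n\le(1+n)\omega_n$, so this proves the theorem for bounded $n$.

For large $n$, give the statistician $\mathrm{Poi}(N)$ observations, where $N=n+n^{2/3}\le2n$. This sample contains at least $n$ observations with probability $1-O(n^{-1/3})$. By Lemma 2, it suffices to construct, for each $\Lambda_a=\Lambda_a(E_0)$, null and alternative priors with separation $\gtrsim c\Lambda_a/n$ and Poissonized total variation $\lesssim c$. By symmetry, only $a=0,1$ need treatment.

In each case, Lemma 1 gives an array $\delta^*$ on $E_0$ with sum $\Lambda_a$. Choose parity classes $\mathcal I\subset\{2,\dots,d_1\}$ and $\mathcal J\subset\{2,\dots,d_2\}$ with $\delta^*(\mathcal I\times\mathcal J)\ge\Lambda_a/4$. The pairs $\{i-1,i\}$, $i\in\mathcal I$, are disjoint, and so $\alpha(\mathcal I)\le1/2$. The same holds for columns. As in [9, 12], let $s_{ij}$ be independent uniform signs.

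**The term $\Lambda_0$.** Here $\delta^*\le\mu$, and Lemma 1(a) gives $\sum(\delta^*_{ij})^4/\mu_{ij}^2\le1$. Compare $\alpha\otimes\beta$ with
$$p=\alpha\otimes\beta+\frac cn\sum_{\mathcal I\times\mathcal J}s_{ij}\delta^*_{ij}\,(e_i-e_{i-1})\otimes(e_j-e_{j-1}).$$
The marginals are unchanged, and the separation is at least $c\Lambda_0/n$.

Apply the flattening of [10] to each perturbed $2\times2$ block. Each of its four counts is the sum of a Poisson count with null mean $(N/n)\mu_{ij}$ and an independent remainder whose law is the same under both hypotheses. By data processing we may discard the remainders. The resulting experiment satisfies
$$1+\chi^2=\prod_{\mathcal I\times\mathcal J}\cosh\Big(\frac{4Nc^2(\delta^*_{ij})^2}{n\mu_{ij}}\Big)\le e^{32c^4}.$$
This gives the required bound on total variation.

**The term $\Lambda_1$.** Write $x_i=n\alpha_i$, and take $t_l$ and $F_l$ from the row application of Lemma 1. Put $\theta_{il}=1\wedge(t_l/x_i)$ for light rows $i\ge2$, and $\theta_{il}=0$ for all other rows. Then $\delta^*_{il}=x_i\beta_l\theta_{il}$, and $\theta_{il}$ is nondecreasing in $i$.

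*Step 1: the priors.* For $l\in\mathcal J$, consider the function $\zeta_l=e_l-(\beta_l/\beta_{l-1})e_{l-1}$ on the columns. These functions have disjoint supports and mean zero under $\beta$. They satisfy $|\zeta_l|\le1$ and $\|\zeta_l\|_{L^1(\beta)}=2\beta_l$. Their squared norms $b_l=\|\zeta_l\|_{L^2(\beta)}^2$ satisfy $b_l\le2\beta_l$ and $\sum_lb_l\le1$. Define
$$f_i=c\,\mathbf 1\{i\in\mathcal I\}\sum_{l\in\mathcal J}s_{il}\theta_{il}\zeta_l,\qquad\bar f=\sum_i\alpha_if_i,\qquad p_{ij}=\alpha_i\beta_j\big(1+f_i(j)-\bar f(j)\big).$$
This is a distribution with marginals exactly $\alpha,\beta$. Since $\alpha(\mathcal I)\le1/2$,
$$\|p-\alpha\otimes\beta\|_1\ge\sum_{i\in\mathcal I}\alpha_i\|f_i-\bar f\|_{L^1(\beta)}\ge\frac12\sum_i\alpha_i\|f_i\|_{L^1(\beta)}\ge\frac{c\Lambda_1}{4n}.$$
The two priors are obtained by uniformly permuting the rows of $\alpha\otimes\beta$ and of $p$.

Let $\tilde p_{ij}=\alpha_i\beta_j(1+f_i(j))$. Only light rows are perturbed, so
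$$\mathbb E\,\mathrm{KL}(p\,\|\,\tilde p)\le\mathbb E\,\chi^2(p\,\|\,\tilde p)\le2\,\mathbb E\|\bar f\|_{L^2(\beta)}^2\le2c^2\sum_{i\text{ light}}\alpha_i^2\le\frac{2c^2}n.$$
By Pinsker's inequality and convexity, replacing $p$ by $\tilde p$ changes the mixture by at most $\sqrt2\,c$ in total variation. After this replacement the rows are independent before permutation, and Proposition 1 applies with $z_i=N\alpha_i$.

*Step 2: one pool.* The density of $Q_{ir}$ relative to $\beta^{\otimes r}$ is $1+g_{ir}=\mathbb E_s(1+f_i)^{\otimes r}$. In particular, $g_{ir}=0$ for $r\le1$.

Let $f_k'$ be built from an independent copy of the signs, and put $Z=\langle f_i,f_k'\rangle_\beta$. This variable is symmetric and $|Z|\le1$. Since $\langle g_{ir},g_{kr}\rangle=\mathbb E(1+Z)^r-1$, we obtain
$$0\le\langle g_{ir},g_{kr}\rangle\le2^r\,\mathbb EZ^2\le2^rc^4\sum_{l\in\mathcal J}b_l^2\theta_{il}^2\theta_{kl}^2.\tag{12}$$

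Define
$$P_{ir}=e^{-z_i}z_i^r/r!,\qquad M_r=\sum_iP_{ir},\qquad D_{rl}=\sum_iP_{ir}\theta_{il}^2.$$
Fix $r$. The indicators $\xi_i=\mathbf 1\{i\in G_r\}$ are independent. Their sum $m$ satisfies
$$\mathbb E\frac1{1+m}=\int_0^1\mathbb Et^m\,dt\le\int_0^1e^{-M_r(1-t)}dt\le\frac1{1\vee M_r}.$$
Conditioning on one or two indicators gives, for $i\ne k$ and with $0/0=0$,
$$\mathbb E\frac{\xi_i}m\le\frac{2P_{ir}}{1\vee M_r},\qquad\mathbb E\frac{\xi_i\xi_k}m\le\frac{2P_{ir}P_{kr}}{1\vee M_r}.$$

Let $\mathrm{TV}_r$ be the $r$th distance in Proposition 1. Lemma 6 and (12) now yield
$$\mathbb E\,\mathrm{TV}_r^2\lesssim2^rc^4\,\frac{\sum_lb_l^2(D_{rl}^2+D_{rl})}{1\vee M_r}\le2^rc^4\big(L_r+\sqrt{L_r}\big),\tag{13}$$
where $L_r=\sum_lb_l^2D_{rl}^2/(1\vee M_r)$. The last step uses Cauchy–Schwarz and $\sum_lb_l^2\le1$.

*Step 3: comparison of the pools.* For $r\ge2$, we have $P_{ir}=(2/r!)z_i^{r-2}P_{i2}$. Light rows have $z_i\le2$, so
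$$D_{rl}\le\frac{2^{r-1}}{r!}D_{2l}\le D_{2l}.$$
Moreover, $z_i^{r-2}$ is nonincreasing in $i$, while $\theta_{il}^2$ is nondecreasing. Chebyshev's sum inequality with weights $P_{i2}$ gives $D_{rl}/M_r\le D_{2l}/M_2$. It follows that $D_{rl}/(1\vee M_r)\le D_{2l}/(1\vee M_2)$, and therefore
$$L_r\le\frac{2^{r-1}}{r!}L_2.$$

Finally, $D_{2l}\le2F_l$, so Lemma 1(a) gives
$$\sum_lb_l^2D_{2l}^2\le16\sum_l\beta_l^2F_l^2\le64\nu^2.$$
Lemma 5 gives $\nu^2\lesssim1+\nu_N(\alpha)^2=1+2M_2$. Hence $L_2\lesssim1$. Summing the square roots of (13) gives $\sum_r\mathbb E\,\mathrm{TV}_r\lesssim c^2$, which completes the proof. ∎

## 6 Proofs for two samples

For a probability vector $q$, sort its coordinates in decreasing order and put $\mu_i=nq_i$. Define
$$\Phi(q,v)=\min_{T\subset\{2,\dots,d\}}\Big\{\sum_{i\ge2,\ i\notin T}\mu_i+\Big(\sum_{i\in T}\mu_i^{2/3}\Big)^{3/4}+\sqrt{v|T|}\Big\}.$$
Define $\Phi_+$ in the same way, with $\{i:q_i\le7/8\}$ in place of $\{2,\dots,d\}$.

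**Lemma 3.** We have $\Phi_+(q,1+v)\lesssim\Phi(q,v)$ and $\Phi(\pi,nA_{un}(\pi))\asymp n\phi_n(\pi;u)$.

*Proof.* Given $T$, write $s=\sum_T\mu_i^{2/3}$, and let $o$ be the omitted mass.

If $s>0$, delete from $T$ the indices with $\mu_i^{1/3}\le s^{-1/4}$. This omits further mass at most $s^{3/4}$ and leaves at most $s^{3/2}$ indices. Hence $\Phi(q,1+v)\lesssim\Phi(q,v)$.

If $q_1\le7/8$, add index $1$ to $T$ exactly when $q(T)\ge1/16$. In that case $\mu_1\le14\mu(T)$ and $|T|$ at most doubles. Otherwise $\mu_1\le14\,o$. This gives $\Phi_+\lesssim\Phi$.

For the second claim, we must replace $T$ by a set of the form $\{2,\dots,I\}$. We may assume $s,o>0$. Take the indices in $\{2,\dots,|T|+1\}$ with $\mu_i^{1/3}>o/s$. This set has at most $|T|$ elements, omits mass at most $3o$, and has $\sum\mu_i^{2/3}\le2s$. ∎

### 6.1 Upper bound

*Proof of Theorem 3.* The size is at most $3\kappa$ by Lemma 4. Put $\nu=\nu_{2n}((p+q)/2)$. We show, for arbitrary $p$ and $q$, that the test rejects with high probability if
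$$n\|p-q\|_1\ge C_\kappa\big(1+\Phi(q,\nu)\big).\tag{14}$$
For $n<n_0$ this condition is vacuous when $C_\kappa$ is large.

With high probability, $\hat E=\{i\ne\hat\imath\}$ is contained in $\{i:q_i\le7/8\}$, and we condition on this. Put $\delta_i=n(q_i-p_i)_+$ and $\Phi_+=\Phi_+(q,1+\nu)$. Then
$$n\|p-q\|_1\le4\,\delta(\hat E)+2n\,|p(\hat E)-q(\hat E)|.$$
As in Section 5.1, the second test rejects with high probability if the last term exceeds $C_\kappa(1+\Phi_+)$.

For the categories with $\mu_i>1$, set $s=\sum_{\hat E}(\mu_i\wedge\mu_i^{2/3})$. Then $s^{3/4}\le1+\Phi_+$, and we may assume $s\ge1$. The bound on $\mathbb E(1+R_i)^{-2}$ and Jensen's inequality give $\mathbb E\sum_{\hat E}W_i^2\mu_i^2\lesssim s$. Rescale the weights by $s^{-1/2}$. By Markov's inequality, (9) and Lemma 4, the first test rejects with high probability if
$$\sum_{i\in\hat E,\ \mu_i>1}\mu_i^{-2/3}\delta_i^2\ge C_\kappa\sqrt s.$$
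By Cauchy–Schwarz, it is enough that these categories carry $\delta$-mass at least $C_\kappa s^{3/4}$.

For the third test, direct calculation and Lemma 5 give
$$\mathbb EH_i=\tfrac12n'^2(p_i-q_i)^2e^{-n'(p_i+q_i)},\qquad\sum_i\mathbb EV_i=\tfrac12\nu_{2n'}\big(\tfrac{p+q}2\big)^2\lesssim1+\nu^2.$$
If $\mu_i\le1$ and $\delta_i>0$, then $n(p_i+q_i)\le2$, and so $\mathbb EH_i\gtrsim\delta_i^2$. After rescaling by $1/(1+\nu)$, Lemma 4 shows that this test rejects with high probability if $\sum_{\mu_i\le1}\delta_i^2\ge C_\kappa(1+\nu)$.

If that inequality fails, apply Cauchy–Schwarz on a set $T$ attaining $\Phi_+$, and use $\delta\le\mu$ off $T$. This bounds the $\delta$-mass of the categories of $\hat E$ with $\mu_i\le1$ by $C_\kappa\Phi_+$. Lemma 3 now proves (14).

If $(p+q)/2$ is a permutation of $\pi$, the sorted coordinates satisfy $q_i\le2\pi_i$. Hence $\Phi(q,\nu)\lesssim n\phi_n(\pi;2)$. Also $\|p-q\|_1\le4(1-\pi_1)$, so the alternative is empty when $1-\pi_1<1/n$ and the constant in (4) is large. ∎

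### 6.2 Lower bound and the class $\mathbf P_\pi$

*Proof of Theorem 4.* **Lower bounds.** Apply the constructions of Section 5.2 with sample size $2n$, $\alpha=\pi$ and $\beta=(1/2,1/2)$. Each table has columns $p/2$ and $q/2$, where $(p+q)/2$ is a permutation of $\pi$. Its separation from independence is $\|p-q\|_1/2$.

For large $n$, the Poissonized sample contains $n$ observations in each column with probability $1-O(n^{-1/3})$. The construction for $\omega_{2n}$ applies directly to two fixed samples of any size, by subadditivity of total variation. Since $\Psi(E_0)\gtrsim\Phi(\pi,nA_{2n}(\pi))$, Lemma 3 gives the lower bound in (4).

In the constructions for the terms $\Lambda_a$, each coordinate of $q$ is within a factor two of the corresponding coordinate of a permutation of $\pi$. Dyadic levels therefore move by at most one, and $q\in\mathbf P_\pi$. The term $1/n$ in (5), which also covers bounded $n$, follows by taking $q=\pi$ and $p=(1-c/n)\pi+(c/n)e_2$.

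**Upper bound in (5).** For $q\in\mathbf P_\pi$, the defining constraint centred at $l+1$ gives
$$N_q(l)\le\tfrac32\sum_{k=l-1}^{l+3}N_\pi(k).$$
Consequently there is a map $\sigma$ from the support of $q$ to $[d]$, at most ten-to-one, with
$$\pi_{\sigma(i)}/4\le q_i\le16\,\pi_{\sigma(i)}.$$
In particular, $\nu_{2n}(q)\lesssim\bar\nu:=nA_{n/2}(\pi)$.

If $\pi_1>7/8$, only levels $0,1,2$ of $q$ can be mapped to index $1$. The constraint centred at $1$ shows that these levels contain at most one coordinate, necessarily the largest. In every case, pulling sets back by $\sigma$ gives
$$\Phi(q,v)\lesssim\Phi_+(\pi,v)\lesssim\Phi(\pi,v).$$

Augment the test of Theorem 3 by also rejecting when the count $\sum_iV_i$ in its third part exceeds $C(1+\bar\nu^2)/\kappa$. By Lemma 5 and Markov's inequality, this adds at most $\kappa$ to the size over $\mathbf P_\pi$.

Under any $p,q$, this count is a sum of independent indicators with mean at least $\nu^2/8$, where $\nu=\nu_{2n}((p+q)/2)$. By Chebyshev's inequality, the added test rejects with high probability unless $\nu\le C_\kappa(1+\bar\nu)$. In the latter case, Lemma 3 gives
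$$\Phi(q,\nu)\lesssim_\kappa\Phi(\pi,\bar\nu)\asymp n\phi_n(\pi;1/2),$$
and (14) finishes the proof. ∎

## A Deferred proofs

*Proof of Lemma 1.* Let $F(t)=\sum_i(x_i\wedge t)^2$, and set $w(0)=1$. If $F(\infty)^2\sum_jy_j^2\le v^2$, take $t_j=\infty$ and $w(y)=F(\infty)/v^2$ for $y>0$. Then (a), (b) and the upper bound in (c) are immediate.

Otherwise, for $\tau,y>0$, let $t(y)$ be the unique solution of $y\,tF(t)=\tau v^2$, and put
$$w(y)=\frac{F(t(y))}{v^2}=\frac\tau{y\,t(y)},\qquad t_j=t(y_j).$$
Since $t(y)$ is decreasing, $w$ has both monotonicity properties. By continuity, we can choose $\tau$ so that equality holds in (a).

Put $B_j=\sum_i(x_i\wedge t_j)$ and $T=\{(i,j):x_i>t_j\}$. Then $F_j\le t_jB_j$ and $|T^j|t_j\le B_j$. It follows that
$$1=\sum_j\frac{y_j^2F_j^2}{v^2}\le\tau\sum_jy_jB_j=\tau\Lambda,\qquad\sum_{(i,j)\in T}\frac1{w(y_j)}\le\frac\Lambda\tau\le\Lambda^2.$$
The sum of $x_iy_j$ off $T$ is at most $\Lambda$, so Cauchy–Schwarz on $T$ proves (b).

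The same two inequalities give $\tau(vy_j|T^j|)^2\le(y_jB_j)^3$. Hence
$$\sum_j(vy_j|T^j|)^{2/3}\le\tau^{-1/3}\Lambda\le\Lambda^{4/3},$$
which proves the upper bound in (c).

For the lower bound in (c), in either case and for any $T$, Cauchy–Schwarz, Hölder's inequality and (a) give
$$\sum_Ty_j(x_i\wedge t_j)\le\sum_j(vy_j|T^j|)^{1/2}\Big(\frac{y_jF_j}v\Big)^{1/2}\le\Big(\sum_j(vy_j|T^j|)^{2/3}\Big)^{3/4}.\qquad∎$$

*Proof of Lemma 2.* The first inequality follows from Lemma 1(c). The bound on $\sqrt{\mu(E_+)}$ follows from $\sqrt{\mu(T)}\le(\sum_T\mu_c^{2/3})^{3/4}$ and $\sqrt z\le1+z$.

For the second inequality, suppose that $\alpha_1\le7/8$, and let $T$ avoid row $1$. Add $(1,j)$ to $T$ exactly when $\alpha(T^j)\ge1/16$. If the cell is not added, its mass is at most $14$ times the mass already omitted in column $j$. If it is added, then $\alpha_1\le14\,\alpha(T^j)$ and $|T^j|$ at most doubles. Summing over the added cells also gives $\alpha_1|T_1|\le14\sum_{i\ge2}\alpha_i|T_i|$. Since $z^{2/3}$ is subadditive, $\Sigma(T)$ grows by at most a constant factor. Column $1$ is then added in the same way when $\beta_1\le7/8$.

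For the third inequality, let $\bar\Lambda=\sum_a\Lambda_a(E_0)$. Form $T$ by deleting from $E_0$ every cell omitted by one of the three minimizers in Lemma 1(c). Then $\mu(E_0\setminus T)\lesssim\bar\Lambda$. Also $n^{2/3}\Sigma(T)\lesssim\bar\Lambda^{4/3}$, provided that $|T^j|$ counts only light rows and $|T_i|$ counts only light columns. It remains to account for the heavy ones.

Fix a column $j$ for which $T^j$ contains $h\ge1$ heavy rows. With $x_i=n\alpha_i$, put
$$s_j=\sum_{i\in T^j}x_i^{2/3}\ge h,\qquad o_j=\sum_{i\ge2,\ i\notin T^j}x_i.$$
Since $x^2e^{-x}\le\min\{1,x,x^{2/3}\}$, we have $\nu^2\le2s_j+o_j$.

If $\nu^2\le4s_j$, then $(\nu h)^{2/3}\lesssim s_j$. Otherwise $\nu^2\le2o_j$. In that case, delete from $T^j$ the rows with $x_i^{1/3}\le\nu^2/s_j$. Their $x_i$ sum to at most $\nu^2\le2o_j$. The number $h'$ of remaining rows is at most $s_j^3/\nu^4$, so $(\nu h')^{2/3}\le s_j$.

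After these deletions the omitted mass has at most tripled. The heavy rows contribute to $n^{2/3}\Sigma$ at most a constant times
$$\sum_j\beta_j^{2/3}s_j\le\sum_T\mu_c^{2/3}\lesssim\bar\Lambda^{4/3}.$$
Make the corresponding deletions for heavy columns, starting from the same $T$, and intersect the two resulting sets. This proves $\Psi(E_0)\lesssim\bar\Lambda$. ∎

## B Auxiliary tools

**Lemma 4.** Let $(H_c,V_c)$ be independent pairs with $V_c\ge0$.

(i) If $\mathbb E[H_c\mid V_c]=0$ and $\mathbb E[H_c^2\mid V_c]\le V_c$, then (6) holds with probability at most $\kappa$.

(ii) Suppose $S=\sum\mathbb EH_c\ge0$ and $\sum(\operatorname{Var}H_c+\mathbb EV_c)\le B(1+S^{3/2})$. Then (6) holds with probability at least $1-2\kappa$ once $S\ge C_{B,\kappa}$.

(iii) Consider the pairs (7) for independent Poisson counts and fixed weights. If $\mathbb EX_c=\mathbb EY_c$ for all $c$, then (i) applies. If $0\le W_c\le1$ and $\sum W_c^2(\mathbb EY_c)^2\le B'$, then (ii) applies with $S=\sum W_c(\mathbb EX_c-\mathbb EY_c)^2$ and with $B$ depending only on $B'$.

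*Proof.* Part (i) is Chebyshev's inequality, conditionally on all the $V_c$. For (ii), when $S$ is large, each of the events $\sum H_c\ge S/2$ and $\sum V_c\le B(1+S^{3/2})/\kappa$ has probability at least $1-\kappa$. Together they imply (6).

For (iii), suppose first that the means are equal. Given $X+Y=r$, the difference $X-Y$ is a sum of $r$ uniform signs. Its square has mean $r$ and variance $2r(r-1)$.

In general, write $m=\mathbb E(X+Y)$ and $\Delta=\mathbb E(X-Y)$. Poisson factorial moments give
$$\mathbb EH=W\Delta^2,\qquad\operatorname{Var}H=W^2(2m^2+4m\Delta^2),\qquad\mathbb EV=2W^2m^2.$$
Using $m\le2\,\mathbb EY+|\Delta|$, the sum in (ii) is at most $32B'+8(1+\sqrt{B'})S+4S^{3/2}$. ∎

**Lemma 5.** For any probability vector $a$ and $0<h\le s/2$,
$$\nu_{s-h}(a)^2\le e\,\nu_s(a)^2+Ch^3/s^2.$$

*Proof.* Put $x_i=sa_i$. The terms with $x_i\le s/h$ grow by a factor at most $e$. Each other term is at most $x_i^2e^{-x_i/2}\le Cx_i(h/s)^3$, and $\sum_ix_i=s$. ∎

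The last lemma adapts the permanent method of Han and Niles-Weed [8] to a reference measure that need not be the average of the components.

**Lemma 6.** Let $Q_1,\dots,Q_m$ have densities $1+g_i\in L^2(P)$ relative to a probability measure $P$. Put $\bar g=\frac1m\sum g_i$ and $v=\frac1m\sum\|g_i\|^2$. Then
$$\mathrm{TV}\big(P^{\otimes m},\operatorname{Sym}(Q_i)_{i\le m}\big)^2\le2\big(m\|\bar g\|^2+v\big).$$

*Proof.* We may assume $v\le1/2$. Let $\Gamma$ be the Gram matrix of the functions $1+g_i$. Expanding the second moment gives $1+\chi^2=\operatorname{perm}(\Gamma)/m!$.

If $Z$ is a centred circular complex Gaussian vector with covariance $\Gamma$, then $\operatorname{perm}(\Gamma)=\mathbb E\prod|Z_i|^2$ by [13]. The variable $\frac1m\sum|Z_i|^2$ has the law of $\sum\lambda_k\mathcal E_k$, where the $\mathcal E_k$ are independent standard exponentials and $\lambda_1\ge\dots\ge\lambda_m$ are the eigenvalues of $\Gamma/m$. By the arithmetic–geometric mean inequality,
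$$1+\chi^2\le\frac1{m!}\,\mathbb E\Big(\sum_k\lambda_k\mathcal E_k\Big)^m=\sum_{a_1+\dots+a_m=m}\ \prod_k\lambda_k^{a_k}.$$

We have $\lambda_1=\sup_{\|h\|=1}\frac1m\sum_i\langle h,1+g_i\rangle^2$. Taking $h=1$ shows that $\lambda_1\ge1$. Since the trace is $1+v$, it follows that $\sum_{k\ge2}\lambda_k\le v$. Splitting $h$ into a constant and a centred part of norm $t$ gives
$$\lambda_1\le\sup_{t\ge0}\big\{1+2t\|\bar g\|-(1-v)t^2\big\}\le1+2\|\bar g\|^2.$$
Therefore
$$1+\chi^2\le\lambda_1^m\prod_{k\ge2}(1-\lambda_k)^{-1}\le\frac{\lambda_1^m}{1-v}\le\exp\big(2m\|\bar g\|^2+2v\big).$$
Pinsker's inequality and $\mathrm{KL}\le\log(1+\chi^2)$ complete the proof. ∎
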